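# The boundary measure of an integral varifold with free boundary is rectifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Masi showed that a $k$-varifold with free boundary has a boundary measure $\sigma$, and asked whether $\sigma$ is $(k-1)$-rectifiable. He proved this for the part of $\sigma$ with positive lower and finite upper $(k-1)$-density. We prove that the whole of $\sigma$ is rectifiable for every integral varifold with mean curvature in $L^2$, in all dimensions and codimensions and with arbitrary multiplicity. We also extend De Masi's theorem to arbitrary varifolds, with positive upper density as the only density condition.

## 1. Introduction

Let $\mathcal M\subset\mathbb R^n$ be the closure of a $C^2$ domain. Let $N$ be its outer unit normal and $d$ the signed distance to $\partial\mathcal M$, positive inside. Let $V$ be a $k$-varifold in $\mathcal M$, where $1\le k<n$, and put $\mu=\|V\|$.

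We say that $V$ has *free boundary* if $\delta V(X)=-\int H\cdot X\,d\mu$ for all $C^1_c$ fields $X$ tangent to $\partial\mathcal M$. Here $H\in L^1_{\rm loc}(\mu)$ is taken tangent to $\partial\mathcal M$ on $\partial\mathcal M$. Refining work of Grüter–Jost and Edelen, De Masi [DM] proved that then
$$\delta V=-\mathbf H\,\mu+N\sigma,\qquad \mathbf H=H+\tilde H, \tag{1.1}$$
for a positive Radon measure $\sigma$ on $\partial\mathcal M$. The field $\tilde H$ is locally bounded and vanishes off $\partial\mathcal M$. On $\partial\mathcal M$ it is the average of $-(\operatorname{div}_SN)N$ over the planes $S$ charged by $V$. In [DM] the domain is compact, but (1.1) and everything below are local.

### Previous results

* De Masi [DM, Theorem 1.2] assumes that $V$ is rectifiable with density at least $1$ and that $H\in L^p$, $p>1$. He proves that the restriction of $\sigma$ to $\{0<\Theta_*^{k-1}(\sigma,\cdot)\le\Theta^{*k-1}(\sigma,\cdot)<\infty\}$ is $(k-1)$-rectifiable.
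* Wang and Zhang [WZ] prove a capillary analogue for $p>k$, again on the set of positive lower density.
* De Masi, Edelen, Gasparetto and Li [DEGL] prove that all of $\sigma$ is rectifiable, and Ahlfors regular, for a class of hypersurfaces with bounded mean curvature and mass ratio strictly below that of a plane. This mass bound excludes tangential contact with $\partial\mathcal M$.

These are the strongest results I know. They leave open whether $\sigma$ can have a diffuse part where $V$ is tangent to $\partial\mathcal M$.

### New results

**Theorem A.** *Let $V$ be an integral $k$-varifold with free boundary and $H\in L^2_{\rm loc}(\mu)$. Then $\sigma$ is $(k-1)$-rectifiable.*

This answers De Masi's question for all such varifolds, in particular for all stationary integral varifolds with free boundary.

**Theorem B.** *Let $V$ be any $k$-varifold with free boundary and $H\in L^p_{\rm loc}(\mu)$, $p>1$. Then $\Theta^{k-1}(\sigma,\cdot)$ exists and is finite $\sigma$-a.e., and $\sigma\llcorner\{\Theta^{*k-1}(\sigma,\cdot)>0\}$ is $(k-1)$-rectifiable.*

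Theorem B contains De Masi's theorem. It requires neither rectifiability of $V$ nor a lower bound for its density.

**Example.** In Theorem A, "integral" cannot be replaced by "rectifiable", even if $H=0$. In the upper half-plane let $v_{i,m}=2^{-i}(m+\frac12,1)$ for $i,m\in\mathbb Z$. Join $v_{i,m}$ to $v_{i+1,2m}$ and to $v_{i+1,2m+1}$ with multiplicity $\sqrt5\,2^{-i-2}$. Join $v_{i+1,2m+1}$ to $v_{i+1,2m+2}$ with multiplicity $2^{-i-2}$. The mass is locally finite and every vertex is balanced. The part at height $\ge2^{-i}$ has first variation $2^{-i}N\sum_m\delta_{v_{i,m}}$. So $k=1$, $H=0$, and $\sigma$ is length measure on the boundary line.

I do not know whether Theorem A holds for $H\in L^p$ with $p<2$, or for real multiplicities bounded below.

### Method

Theorem B uses the method of Naber and Valtorta [NV]. For Theorem A we blow up at points of tangential contact, where the varifold may have high multiplicity and energy may concentrate. Proposition 4.1 shows that the signed mass excess is nevertheless at most half the tilt excess in the limit. This makes a version of Almgren's frequency monotone.

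I recall the idea of comparing a signed excess with the tilt from announced work on interior regularity of stationary varifolds, for which I cannot supply a reference. I claim no priority for that idea. The statement needed here allows a singular first variation, and it is proved in full.

### Quoted results

We use the standard monotonicity, compactness, constancy and slicing theorems for varifolds [Al, Si], and the following five results. For $k\ge2$ put
$$\beta_\lambda(y,s)^2=\inf_L s^{-k-1}\int_{B_s(y)}\operatorname{dist}(x,L)^2\,d\lambda(x),$$
where $L$ ranges over affine $(k-1)$-planes. Balls are open.

**(T1)** [NV, Theorem 3.4], [Mi, Theorem 1.1]. Let $B_{s_i}(y_i)\subset B_2$ be disjoint and $\lambda=\sum s_i^{k-1}\delta_{y_i}$. If $\int_{B_r(x)}\int_0^r\beta_\lambda^2\frac{ds}s\,d\lambda\le Jr^{k-1}$ for all $B_r(x)\subset B_2$, then $\lambda(B_1)\le C(n)(1+\sqrt J)$.

**(T2)** [AT, Theorem 1.1]. A finite measure $\lambda$ is $(k-1)$-rectifiable if, $\lambda$-a.e., $0<\Theta^{*k-1}(\lambda,\cdot)<\infty$ and $\int_0^1\beta_\lambda^2\frac{ds}s<\infty$.

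**(T3)** [Me, Theorem 1]. An integral varifold with locally bounded first variation is covered, up to a null set, by countably many $C^2$ $k$-submanifolds. On each of them its generalized mean curvature agrees a.e. with the classical one.

**(T4)** [Al, §7]. For such a varifold and $0\le f\in C^1_c$,
$$\mu(\{f\ge1\})\le C\Big(\int f\,d\mu\Big)^{1/k}\Big(\int|S\nabla f|\,dV+\int f\,d\|\delta V\|\Big).$$

**(T5)** Frostman's theorem [La, Chapter II]. Let $k\ge2$, $k-2<\gamma<k$, and let $K\subset\mathbb R^k$ be compact. There is a positive measure $\omega$ on $K$ such that $|\cdot|^{-\gamma}*\omega\le1$ everywhere, with equality quasi-everywhere, hence Lebesgue-a.e., on $K$.

## 2. Monotonicity at typical points

We identify planes with their orthogonal projections. Write $T_y=T_y\partial\mathcal M$ and $\mu(f)=\int f\,d\mu$. A dot denotes the derivative with respect to the logarithm of the radius. For $k$-planes $S,\Pi$ let
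$$\xi_\Pi(S)^2=\operatorname{tr}(S^\perp\Pi)=\operatorname{tr}(S\Pi^\perp)=\tfrac12|S-\Pi|^2 .$$
Fix $\ell=2n+2$ and set
$$\varphi_{y,r}=(1-|x-y|^2/r^2)_+^{\ell},\qquad \psi_{y,r}=2\ell\,(1-|x-y|^2/r^2)_+^{\ell-1}.$$
Thus $\nabla\varphi_{y,r}=-r^{-2}\psi_{y,r}\,(x-y)$. We drop subscripts when they are clear. For $y\in\partial\mathcal M$ define
$$\Theta(y,r)=r^{-k}\mu(\varphi),\qquad \varepsilon(y,r)=r^{1-k}\sigma(\varphi),\qquad \tau(y,r)^2=\min_{\Pi\subset T_y}r^{-k}\int_{B_r(y)}\xi_\Pi^2\,dV,$$
$$w(y,r)=r^2+r^{-k-2}\int\psi\,|S^\perp(x-y)|^2dV,\qquad W(y,r)=\int_0^rw(y,s)\frac{ds}s,\qquad h^2=\tau^2+W.$$
For $y=0$ and $f\in C^1$, computing $\operatorname{div}_S(\varphi fx)$ gives
$$r\partial_r\big(r^{-k}\mu(\varphi f)\big)=r^{-k-2}\!\int\psi f|S^\perp x|^2dV+r^{-k}\!\int\varphi\,\nabla f\cdot Sx\,dV-r^{-k}\delta V(\varphi fx).\tag{2.1}$$

We may assume $1<p<\infty$. Call a compact set $Z\subset\partial\mathcal M$ *good* if the following hold uniformly for $y\in Z$ as $r\to0$:

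* **(G1)** $\int_{B_r(y)}(1+|\mathbf H|^p)\,d\mu=o(\sigma(B_r(y)))$;
* **(G2)** $\mu(B_r(y))=O(r^k)$, $W(y,r)\to0$, and $\Theta(y,r)$ converges to a limit $\Theta(y,0)$.

By the layer-cake formula, (G1) also holds with the weight $\varphi_{y,r}$ on both sides. Constants, and the meaning of "small radius", may depend on $Z$. Let $\sigma^s$ be the part of $\sigma$ singular with respect to $\mu$.

**Lemma 2.1.** *Countably many good sets cover $\sigma^s$-almost all of $\partial\mathcal M$. On a good set, $\varepsilon\le C_1\tau\le C$ for small radii.*

*Proof.* By differentiation of measures, (G1) holds at $\sigma^s$-a.e. point. Let $y=0$ be such a point. Testing (1.1) with $\varphi N(0)$ and absorbing the term with $\mathbf H$ gives
$$\sigma(\varphi)\le\frac2r\int\psi\,|SN(0)|\,dV.\tag{2.2}$$
In particular $\sigma(\varphi)\le2\mu(\psi)/r$. By Hölder's inequality and (G1), $\mu(\varphi|\mathbf H|)\le Cr^{-1/p}\mu(\psi)$. Also $|x\cdot N|\le C|x|^2$ on $\partial\mathcal M$. With $b=1-1/p$ we obtain
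$$r^{-k}|\delta V(\varphi x)|\le Cr^{b-k}\mu(\psi)=Cr^b\big((2\ell+k)\Theta+\dot\Theta\big).$$
Now (2.1) with $f=1$ gives $\dot\Theta\ge\frac12(w-r^2)-Cr^b\Theta$ for small $r$. Hence $\Theta$ has a finite limit and $W<\infty$. Egorov's theorem gives the good sets. The last assertion follows from (2.2), since $|SN(0)|\le\xi_\Pi$ whenever $\Pi\subset T_0$. ∎

## 3. A covering lemma and Theorem B

Theorem B is trivial for $k=1$. In this section $k\ge2$ and $Z$ is good.

**Lemma 3.1.** *For every finite measure $\lambda$ on $Z$, every $y\in Z$ and small $s$,*
$$\tau(y,20s)^2\beta_\lambda(y,s)^2\le Cs^{1-k}\int_{B_s(y)}w(x,80s)\,d\lambda(x).$$

*Proof.* Let $r=20s$ and $A(v)=r^{-k}\int_{B_r(y)}|S^\perp v|^2dV$. Then $\tau(y,r)^2$ is the sum of the $k$ smallest eigenvalues of $A|_{T_y}$. Let $L$ be spanned by the first $k-1$ eigenvectors. Then $\tau^2\operatorname{dist}(v,L)^2\le kA(v)$ for $v\in T_y$.

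If $y_1,y_2\in Z\cap B_s(y)$, the vector $y_1-y_2=(x-y_2)-(x-y_1)$ lies within $Cr^2$ of $T_y$. Therefore
$$\tau^2\operatorname{dist}(y_1,y_2+L)^2\le Cr^2\big(w(y_1,4r)+w(y_2,4r)\big).$$
Choose $y_2$ so that $w(y_2,4r)$ is at most its $\lambda$-mean over $B_s(y)$, and integrate in $y_1$. ∎

**Lemma 3.2.** *There are $\eta>0$ and $C_0$ with the following property. Let $R$ be small, $t>0$, and $D\subset Z$ with $\operatorname{diam}D\le R$. Suppose that each $y\in D$ has a radius $r_y\in(0,R]$ such that*
$$W(y,R)\le\eta t^2,\qquad \tau(y,r)\ge t\quad\text{for }r_y<r\le R.$$
*Then $D$ is covered by countably many balls $B_{r_{y_i}/4}(y_i)$, $y_i\in D$, with $\sum r_{y_i}^{k-1}\le C_0R^{k-1}$.*

*Proof.* By Vitali's lemma choose such a cover for which the balls $B_{s_i}(y_i)$, $s_i=r_{y_i}/20$, are disjoint. Let $\lambda=\sum s_i^{k-1}\delta_{y_i}$, summed over any finite subfamily. Call a ball *crowded* if it contains at least two of these centres. Let $A<\infty$ be the supremum of $r^{1-k}\lambda(B_r(x))$ over crowded balls.

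We have $\beta_\lambda(y_i,s)=0$ unless $B_s(y_i)$ is crowded. In that case $s>s_i$, and $B_s(y_l)$ is crowded for every centre $y_l\in B_s(y_i)$. For $r\le R/80$, Lemma 3.1 and Fubini's theorem give
$$\int_{B_r(x)}\int_0^r\beta_\lambda^2\,\frac{ds}s\,d\lambda\le \frac{CA}{t^2}\int_{B_{2r}(x)}W(\cdot,R)\,d\lambda .$$
The left side vanishes unless $B_{2r}(x)$ is crowded. So it is always at most $C\eta A^2r^{k-1}$.

Let $B_r(x)$ be crowded with $r\le R/320$. The balls of the family centred in it lie in $B_{4r}(x)$, and (T1) gives
$$\lambda(B_r(x))\le C(1+A\sqrt\eta)\,r^{k-1}.$$
The same bound follows for larger $r$ by covering $D$ with $C(n)$ balls of radius $R/320$, because an uncrowded ball has mass at most $R^{k-1}$. Thus $A\le C(1+A\sqrt\eta)$. For small $\eta$ this gives $A\le C$ and $\lambda(D)\le CR^{k-1}$. ∎

**Proof of Theorem B.** At $\mu$-a.e. point, $\mu(B_r)=O(r^k)$ by [Si, 40.5], and $\sigma(B_r)=O(\mu(B_r))$. So $\Theta^{k-1}(\sigma,\cdot)=0$ at $(\sigma-\sigma^s)$-a.e. point. By Lemma 2.1 it remains to consider good sets, on which the upper density is finite. By exhaustion, two cases suffice.

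*Case 1: $\liminf_{r\to0}\varepsilon(y,r)=0$ for all $y\in Z$.* Given $t>0$, take $R$ so small that $W(\cdot,R)\le\eta t^2$ on $Z$. Put $r_y=\sup\{r\le R:\varepsilon(y,r)\le C_1t\}$. Lemma 3.2 gives $\sigma(D)\le CtR^{k-1}$ for all $D\subset Z$ of diameter at most $R$. Thus $\sigma\llcorner Z$ has $(k-1)$-density zero everywhere. Hence $\Theta^{k-1}(\sigma,\cdot)=0$ at $\sigma$-a.e. point of $Z$.

*Case 2: $\varepsilon(y,r)\ge c>0$ for all $y\in Z$ and small $r$.* Then $\tau\ge c/C_1$. For $\lambda=\sigma\llcorner Z$ and small $r$, Lemma 3.1 and Fubini's theorem give
$$\int\!\!\int_0^r\beta_\lambda^2\,\frac{ds}s\,d\lambda\le C\int W(\cdot,80r)\,d\lambda<\infty.$$
By (T2), $\lambda$ is rectifiable. In particular the density exists a.e. on $Z$. ∎

Suppose in Case 1 that also $\tau\ge t>0$ on $Z$ for all small radii. Then we may choose $r_y$ in Lemma 3.2 with $\varepsilon(y,r_y)$ as small as we like, and so $\sigma(Z)=0$. This proves:
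$$\liminf_{r\to0}\tau(y,r)=0\quad\text{for $\sigma^s$-a.e. $y$ with }\Theta^{k-1}(\sigma,y)=0.\tag{3.1}$$

## 4. The signed excess inequality

In this section $k\ge2$, and points are written $(x,z)\in\mathbb R^k\times\mathbb R^{n-k}$. Let $\Pi=\mathbb R^k$, $\xi=\xi_\Pi$ and $P=\Pi S^\perp\Pi$. Then $P\ge0$ and $\operatorname{tr}P=\xi^2$.

**Proposition 4.1.** *Let $\Omega\subset\mathbb R^k$ be a ball, $Q\ge1$ an integer, and $0<h_j\to0$. Let $V_j$ be integral $k$-varifolds in $\Omega\times\mathbb R^{n-k}$, supported in $\{|z|\le1\}$, with bounded masses and $\Pi_\#\mu_j\rightharpoonup Q\mathcal L^k$. Assume*
$$\int(\xi^2+|z|^2)\,dV_j=O(h_j^2),\qquad \int d\|\delta V_j\|=O(h_j),\qquad \int d|\Pi\,\delta V_j|=o(h_j^2).$$
*Then the measures*
$$e_j=h_j^{-2}(\Pi_\#\mu_j-Q\mathcal L^k),\qquad \mathsf P_j=h_j^{-2}\Pi_\#(P\mu_j)$$
*are locally bounded in total variation. Their limits along any subsequence satisfy*
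$$\nabla e=\operatorname{div}\mathsf P,\qquad e\le\tfrac12\operatorname{tr}\mathsf P.$$

We begin with three facts. First, testing with $\zeta(z)X(x)$, where $X$ is horizontal, gives
$$\nabla\,\Pi_\#(\zeta\mu)=\operatorname{div}\Pi_\#(\zeta P\mu)+\Pi_\#(\Pi S\nabla\zeta\,\mu)-\Pi_\#(\zeta\,\Pi\delta V),\qquad |S\nabla\zeta|\le\xi|\nabla\zeta|.\tag{4.1}$$

Second, let $\theta$ be the multiplicity and $n^\zeta(x)=\sum_z\theta(x,z)\zeta(z)$. By the area formula, with $\mathcal J=\det(\mathrm{Id}-P)^{1/2}$,
$$n^\zeta\mathcal L^k=\Pi_\#(\zeta\mathcal J\mu),\qquad 0\le1-\mathcal J\le\xi^2,\qquad |1-\mathcal J-\tfrac12\xi^2|\le C\xi^4.\tag{4.2}$$

Third, we use Allard's strong constancy lemma in the following form (compare [DDG]).

**(SC)** *Let $f_j\ge0$ be bounded in $L^1$ of a ball. Suppose $\nabla f_j=\operatorname{div}A_j+F_j$, where the measures $F_j$ are bounded and $A_j\to0$ in total variation. Then $(f_j)$ is precompact in $L^1_{\rm loc}$.*

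To see this, cut off and mollify slightly, so that $f_j=\Delta^{-1}\operatorname{div}F_j+\Delta^{-1}\operatorname{div}\operatorname{div}A_j$. The first term is precompact in $L^1_{\rm loc}$. The second tends to zero in distributions, and also in measure by the Calderón–Zygmund weak $(1,1)$ estimate. Its negative part is bounded by the modulus of the first term, so it tends to zero in $L^1_{\rm loc}$. Hence so does its positive part.

**Proof of Proposition 4.1.** We pass to subsequences freely. Fix a ball $\Omega'\Subset\Omega$ and $0<r_1<\min\{1,\operatorname{dist}(\Omega',\partial\Omega)\}$. Put
$$\rho_j=\Pi_\#\mu_j,\qquad n_j=n_j^1,\qquad m_j=\operatorname{tr}\mathsf P_j\rightharpoonup m,\qquad E_j=\Pi_\#(\xi^2\mu_j+|\Pi\delta V_j|).$$

*Step 1: the multiplicity.* There is $\epsilon_0>0$ with the following property. If an integral varifold with bounded height satisfies $E(B_1)\le\epsilon_0$ and
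$$\big|\rho(B_s)/|B_s|-Q\big|\le\tfrac14\tag{4.3}$$
for $s\in[\frac12,1]$, then (4.3) holds for $s\in[\frac14,\frac12]$. Indeed, take counterexamples with $E(B_1)\to0$. By (4.1), (4.2) and (SC), their functions $n^1$ converge in $L^1_{\rm loc}$ to a constant. This constant is an integer, so it equals $Q$. By (4.2) this is a contradiction.

For $x\in\overline{\Omega'}$ let
$$r_j(x)=\sup\{r\le r_1:E_j(B_r(x))>\epsilon_0r^k\},$$
with $\sup\emptyset=0$. Then $r_j(x)\to0$ uniformly. For large $j$, (4.3) holds on the balls $B_s(x)$ with $r_1/2\le s\le r_1$. By rescaling and iterating, it holds for all positive $s\in[r_j(x),r_1]$.

If $r_j(x)=0$ and $x$ is a Lebesgue point of $n_j$, then $|n_j(x)-Q|\le\frac14+C\epsilon_0$. Taking $\epsilon_0$ small, we get $n_j(x)=Q$.

If $r=r_j(x)>0$, then $\rho_j(B_{5r}(x))\le Cr^k$ and $E_j(B_r(x))\ge\epsilon_0r^k$. Using $\xi^2\le\delta+\xi^4/\delta$ with a small fixed $\delta$, we obtain
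$$\int_{B_{5r}(x)}|n_j-Q|\le Cr^k\le C\,\Pi_\#(\xi^4\mu_j+|\Pi\delta V_j|)(B_r(x)).$$
For a Borel set $F\subset\overline{\Omega'}$ put $F^*=F\cup\bigcup_{x\in F}B_{r_j(x)}(x)$. Vitali's lemma and (4.2) give, uniformly in $F$,
$$|e_j-\tfrac12m_j|(F)+h_j^{-2}\int_F|n_j-Q|\le Ch_j^{-2}\int_{\Pi^{-1}(F^*)}\xi^4\,dV_j+o(1).\tag{4.4}$$
In particular $e_j$ is locally bounded and $n_j\to Q$ in $L^1_{\rm loc}$. Identity (4.1) with $\zeta=1$ gives $\nabla e=\operatorname{div}\mathsf P$.

*Step 2: limits of the heights.* Fix a vertical coordinate vector $\mathbf e_a$ and put $v=z_a/h_j$. Where $n_j(x)=Q$, list the values of $v$ over $x$, with multiplicity, as $u_j^1\le\dots\le u_j^Q$.

By (4.1), (4.2) and (SC), the functions $n_j^\zeta$ with $\zeta=(2+\arctan v)^i$, $1\le i\le Q$, converge a.e. along a subsequence. Power sums determine ordered tuples continuously. So $u_j^l\to u^l$ a.e., and $u^l\in L^2$ by Fatou's lemma. Consequently
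$$\int\Phi(x,v)\,d\mu_j\to\sum_l\int\Phi(x,u^l(x))\,dx\tag{4.5}$$
for bounded continuous $\Phi$ with compact support in $x$.

By Cauchy–Schwarz, the limit of $h_j^{-1}\Pi_\#(\xi\mu_j)$ is $b\mathcal L^k$ for a function $b$ with $b^2\mathcal L^k\le Qm$. By (4.1), $|\nabla\sum_l\zeta(u^l)|\le b$ for every bounded $\zeta\in C^1(\mathbb R)$ with $|\zeta'|\le1$. The $\ell^1$ distance between two ordered tuples $u,\tilde u$ is the supremum of $\sum_l(\zeta(u^l)-\zeta(\tilde u^l))$ over a countable family of such $\zeta$. Taking difference quotients, we conclude that
$$u^l\in W^{1,2}_{\rm loc},\qquad |\nabla u^l|^2\mathcal L^k\le Qm.\tag{4.6}$$
Let $\Gamma$ be the set of points $(x,u^i(x))$, $1\le i\le Q$, where $x$ is a Lebesgue point of all the $u^l$ and the Lebesgue values are used.

*Step 3: the graph $\Gamma$ carries no quartic tilt.* Let $\mathfrak q$ be the weak limit on $\Omega\times\mathbb R$ of $(x,v)_\#(h_j^{-2}|S\mathbf e_a|^4\mu_j)$. We show that $\mathfrak q(\Gamma)=0$, by a truncation argument in the style of Boccardo and Murat.

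Let $0\le\phi\in C_c^1(\Omega)$, let $g(x)$ be smooth, and put $\Psi(t)=\delta\arctan(t/\delta)$ and $f=z_a-h_jg$. Then
$$|S\mathbf e_a|^4\le4|S\nabla f|^2+16h_j^4|\nabla g|^4 .$$
Test $\delta V_j$ with $h_j^{-1}\phi\,\Psi(v-g)\nabla f$ and use (4.5). This gives
$$\frac14\int\phi\,\Psi'(v-g)\,d\mathfrak q\le C\delta\big(1+\|\nabla g\|_{L^1(\operatorname{spt}\phi)}\big)+\sum_l\int\phi\,\Psi(u^l-g)\,\Delta g,$$
with $C$ independent of $g$ and $\delta$.

Integrate the last term by parts and let $g$ run through mollifications of $u^i$. These converge in $W^{1,2}_{\rm loc}$ and at every Lebesgue point. By Fatou's lemma,
$$\frac14\int_{\Gamma\cap\{v=u^i(x)\}}\phi\,d\mathfrak q\le C\delta+\sum_l\int\phi\,\Psi'(u^l-u^i)\,|\nabla(u^l-u^i)|\,|\nabla u^i|.$$
The right side tends to zero with $\delta$, because $\nabla(u^l-u^i)=0$ a.e. on $\{u^l=u^i\}$. So $\mathfrak q(\Gamma)=0$.

*Step 4: points where the tilt concentrates slowly.* Fix $\gamma\in(k-2,k-1)$ and $K>1$. Put $\alpha=(\gamma-k+2)/2>0$ and
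$$F_j=\{x\in\overline{\Omega'}:E_j(B_r(x))\le Kh_j^2r^\gamma\text{ for all }r\le r_1\}.$$
We claim that
$$|e_j-\tfrac12m_j|(F_j)\to0.\tag{4.7}$$
On $F_j$ we have $r_j(x)^{k-\gamma}\le Kh_j^2/\epsilon_0$, so $r_j(x)\le h_j$ for large $j$. Let $U_j=\{(x,z):\operatorname{dist}(x,F_j)\le h_j\}$. Since $\xi^2=\sum_a|S\mathbf e_a|^2$, by (4.4) it suffices to prove for each $a$ that
$$h_j^{-2}\int_{U_j}|S\mathbf e_a|^4dV_j\to0.\tag{4.8}$$

Given $L>1$, let $G_j$ be the set of points $y\in U_j$ of density at least one such that
$$\|\delta V_j\|(B_r(y))\le Lh_j^{-1}\mu_j(B_r(y))\quad\text{for all }r\le h_j.$$
By Besicovitch's theorem, $\mu_j(U_j\setminus G_j)\le Ch_j^2/L$. By monotonicity, $\mu_j(B_r(y))\ge c(L)r^k$ for $y\in G_j$ and $r\le h_j$.

Take $y_j\in G_j$ and $x_j\in F_j$ with $|\Pi y_j-x_j|\le h_j$, and suppose $x_j\to x_0$. Then $m(B_r(x_0))\le Kr^\gamma$. By (4.6) and Poincaré's inequality, the mean oscillation of $u^l$ on $B_r(x_0)$ is $O(r^\alpha)$. So $x_0$ is a Lebesgue point of every $u^l$.

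We show that the distance from $v(y_j)$ to $\{u^l(x_0)\}_l$ tends to zero. Otherwise it is at least $2\delta$ along a subsequence, for some $\delta\in(0,1)$. Choose $\zeta\in C^1(\mathbb R;[0,1])$ that vanishes at the points $u^l(x_0)$ and equals $1$ at distance $\ge\delta$ from them. Set
$$A_j(r)=r^{-k}\int\varphi_{x_j,r}(x)\,\zeta(v)\,d\mu_j.$$
The lower mass bound on $B_{\delta h_j}(y_j)$ gives $A_j(4h_j)\ge c>0$. Test (4.1) with $\varphi_{x_j,r}(x)(x-x_j)$ and use (4.3). For $4h_j\le r\le r_1$ we get
$$|\dot A_j|\le Cr^{-k}E_j(B_r(x_j))+Crh_j^{-1}\big(r^{-k}E_j(B_r(x_j))\big)^{1/2}\le Cr^\alpha .$$
Hence $A_j(r)\ge c-Cr^\alpha$. But $\lim_{r\to0}\lim_jA_j(r)=0$ by (4.5), a contradiction.

So the images of $G_j$ under $(x,v)$ remain bounded and accumulate only on a compact subset of $\Gamma$. By Step 3, the upper limit in (4.8) is at most $C/L$. Letting $L\to\infty$ proves (4.7).

*Step 5: the remaining points.* By Vitali's lemma, $\Omega'\setminus F_j$ is covered by balls whose radii satisfy $\sum r_i^\gamma\le C/K$. Choose a compact set $K_j\subset\Omega'\setminus F_j$ carrying all but $1/j$ of $(|e_j|+m_j)(\Omega'\setminus F_j)$. Finitely many of the balls cover $K_j$.

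Apply (T5) to the closure of their union, and mollify slightly. We obtain a smooth positive measure $\omega_j$ whose potential $p_j=|\cdot|^{-\gamma}*\omega_j$ satisfies $0\le p_j\le1$, with $p_j=1$ on $K_j$. A measure with potential at most $1$ gives mass at most $r^\gamma$ to each closed ball of radius $r$. So $\omega_j(\mathbb R^k)\le C/K$. Define
$$X_j(x)=\int\frac{x-x'}{|x-x'|^\gamma}\,d\omega_j(x').$$
Then
$$\operatorname{div}X_j=(k-\gamma)p_j,\qquad DX_j\le p_j\,\mathrm{Id},\qquad |X_j|\le CK^{-1/(\gamma+1)}.$$
The last bound follows from $t^{1-\gamma}\le\delta t^{-\gamma}+C\delta^{-\gamma}$ for bounded $t$, with $\delta=K^{-1/(\gamma+1)}$.

Let $0\le\phi\in C_c^1(\Omega')$. Test (4.1), with $\zeta=1$, against $\phi X_j$. Since $\mathsf P_j\ge0$,
$$\int\phi p_j\,de_j\le\frac1{k-\gamma}\int\phi p_j\,dm_j+CK^{-1/(\gamma+1)}.$$
By (4.7) and the choice of $K_j$,
$$\int\phi(1-p_j)\,de_j=\frac12\int\phi(1-p_j)\,dm_j+o(1).$$
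Add these and use $\frac12\le\frac1{k-\gamma}$. Let $j\to\infty$, then $K\to\infty$, then $\gamma\downarrow k-2$. This gives $e\le m/2$. ∎

## 5. A frequency function

Let $\mathsf A,\mathsf B,\mathsf P,e$ be Radon measures on $B_2\subset\mathbb R^k$, with values in scalars, vectors, symmetric matrices and scalars respectively. Suppose that
$$\begin{pmatrix}\mathsf A&\mathsf B^T\\ \mathsf B&\mathsf P\end{pmatrix}\ge0,\quad \nabla\mathsf A=2\mathsf B,\quad \operatorname{div}\mathsf B=\operatorname{tr}\mathsf P,\quad \nabla e=\operatorname{div}\mathsf P,\quad e\le\tfrac12\operatorname{tr}\mathsf P.\tag{5.1}$$
The model is $(|g|^2,\,Dg^Tg,\,Dg^TDg,\,\frac12|Dg|^2)$ with $g$ harmonic. For $|y|\le1$ and $0<r\le\frac12$ put
$$\mathcal A=r^{-k-2}\mathsf A(\psi),\qquad \mathcal E=2r^{-k}e(\varphi),\qquad \mathcal R=r^{-k-2}\int\psi\,(x-y)^{\otimes2}:d\mathsf P,$$
$$\mathcal D=r^{-k}\operatorname{tr}\mathsf P(\varphi)=r^{-k-2}\int\psi\,(x-y)\cdot d\mathsf B.$$
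Testing the two gradient equations with $\psi\,(x-y)$ and $\varphi\,(x-y)$ gives
$$\dot{\mathcal A}=2(\mathcal D-\mathcal A),\qquad \dot{\mathcal E}=2(\mathcal R-\mathcal D).\tag{5.2}$$
Also $\mathcal D^2\le\mathcal A\mathcal R$ and $\mathcal E\le\mathcal D$. In particular the Weiss-type quantity $\mathcal E-\mathcal A$ is nondecreasing in $r$.

Let $Y\subset\overline B_1$ be a compact set on which $\mathcal E\ge\mathcal A$ for all $r$. On $Y$, the function $\mathcal A$ is then nondecreasing in $r$. Since $r^k\mathcal D$ is nondecreasing, integrating (5.2) from $r$ to $2r$ gives
$$\mathcal A(y,r)\le\mathcal E(y,r)\le\mathcal D(y,r)\le C\mathcal A(y,2r).\tag{5.3}$$
Let $Y^0$ be the set of $y\in Y$ with $\mathcal A(y,r)=0$ for some $r>0$. On $Y\setminus Y^0$ define $I=\mathcal E/\mathcal A\ge1$.

**Lemma 5.1.** *The function $I$ is nondecreasing in $r$. Put $Y^1=\{I(\cdot,0+)=1\}$ and $Y^+=\{I(\cdot,0+)>1\}$.*

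1. *If $y\in Y^1$, then $\mathcal E-\mathcal A+r^2=o(\mathcal A)$ as $r\to0$.*
2. *Let $\lambda$ be a finite measure on $Y$ with $\lambda(B_r(y))\le Cr^{k-1}(\mathcal A(y,Cr)^{1/2}+r)$ for all $y\in Y$ and small $r$. Then $\lambda(Y^+)=0$.*

*Proof.* Let $J=\mathcal D/\mathcal A\ge I$. By (5.2),
$$\dot I=\frac{2(\mathcal R-2I\mathcal D+I^2\mathcal A)}{\mathcal A}+2(I-1)(J-I).\tag{5.4}$$
The first term is at least $2(J-I)^2$ and the second is nonnegative. So $I$ is monotone. Since $\dot{\mathcal A}/\mathcal A=2(I-1)+2(J-I)$, Cauchy–Schwarz gives, for $s<r$,
$$2(I(0+)-1)\log\frac rs\le\log\frac{\mathcal A(r)}{\mathcal A(s)}\le2(I(r)-1)\log\frac rs+\Big(2I(r)\log\frac rs\Big)^{1/2}.\tag{5.5}$$
This proves (1).

For (2), by Egorov's theorem it suffices to treat a compact set $Y'\subset Y^+$ on which $I(\cdot,r)$ converges uniformly. The limit is continuous, so it is at least $1+\alpha$ for some $\alpha\in(0,1)$. By (5.5), $\lambda(B_r(y))\le Cr^{k-1+\alpha}$ on $Y'$.

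We claim that for each $\delta>0$ and all sufficiently small $r$, every set $Y'\cap B_r(y)$ with $y\in Y'$ lies within $\delta r$ of a hyperplane of $\mathbb R^k$. Suppose not. Then there are $y_i\in Y'$ and $r_i\to0$ such that a limit of $(Y'-y_i)/r_i$ contains $0$ and $k$ linearly independent points.

Rescale the measures accordingly, normalized by $\mathcal A_i(0,1)=1$. By (5.5), a subsequence of $\mathsf A_i$ converges to a nonzero Radon measure $\mathsf A_\infty$ on $\mathbb R^k$. Let $q$ be one of the $k+1$ points, and let $q_i\to q$ lie in the rescaled sets. Along a subsequence, the functions $I_i(q_i,\cdot)$ converge locally uniformly to a constant $I_\infty\ge1$ that does not depend on $q$.

So for each $R$ there are $s_i\in[R,2R]$ with $\dot I_i(q_i,s_i)\to0$. By (5.4) and Cauchy–Schwarz, $(x-q_i)\cdot\mathsf B_i-I_i(q_i,s_i)\mathsf A_i$ tends to zero in total variation on $B_{R/2}(q_i)$. Hence
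$$(x-q)\cdot\nabla\mathsf A_\infty=2I_\infty\mathsf A_\infty .$$
Subtracting these $k+1$ identities gives $\nabla\mathsf A_\infty=0$, and then $\mathsf A_\infty=0$. This contradiction proves the claim.

Iterating the claim, $Y'$ is covered by $C_\delta(C\delta^{1-k})^i$ balls of radius $r\delta^i$ centred on $Y'$, with $C$ independent of $\delta$. Thus $\lambda(Y')\le C_\delta(C\delta^\alpha)^i$. For small $\delta$ this tends to zero as $i\to\infty$. ∎

## 6. Estimates for integral varifolds

From now on $V$ is integral and $p=2$. We first show that
$$\sigma\perp\mu,\qquad \mathbf H\perp S\quad V\text{-a.e.}\tag{6.1}$$
(The same use of (T3) appears in [ZZ].) Let $\Sigma$ be one of the submanifolds in (T3). Its mean curvature is $\mathbf h_\Sigma=\mathbf H-N\,d\sigma/d\mu$ at $\mu$-a.e. point of $\Sigma$. At a.e. point of $\Sigma\cap\{d=0\}$ we have
$$0=\Delta_\Sigma d=-\operatorname{div}_SN-\mathbf h_\Sigma\cdot N=(\mathbf H-\mathbf h_\Sigma)\cdot N.$$
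So $d\sigma/d\mu=0$, and (6.1) follows.

The rest of the proof uses only integrality, (1.1), (6.1) and $\mathbf H\in L^2_{\rm loc}$. These persist under taking the product with $\mathbb R$. Moreover, if $\sigma\times\mathcal L^1$ is $1$-rectifiable, then it has positive $1$-density a.e., so $\sigma$ is atomic. We may therefore assume $k\ge2$.

For $y=0$, $\Pi\subset T_0$ and $z=\Pi^\perp x$, we have
$$|z|\le|S^\perp x|+\xi_\Pi|x|,\qquad |z\cdot N|\le C|x|^2\ \text{ on }\partial\mathcal M.\tag{6.2}$$

**Lemma 6.1.** *Let $Z$ be good, $y\in Z$, $t>0$, and let $0<s\le r$ be small. Then:*

1. $h(y,s)\le C(r/s)^{1/4}h(y,r)$;
2. $W(y,r)\le2(\Theta(y,r)-\Theta(y,0))+Cr\,h(y,r)$;
3. $r^{-k}\int\varphi_{y,r}\min(d,t)\,d\mu\le Ct\,W(y,r)+C\int_0^r\varepsilon(y,s)\,ds$.

*Proof.* Let $y=0$. At radius $s$, (G1) gives $s^{2-k}\int\varphi(1+|\mathbf H|^2)\,d\mu\le s\varepsilon$.

(1) Let $\Pi$ attain $\tau(0,r)$. Put $a(s)=s^{-k-2}\mu(\varphi|z|^2)$ and $T(s)=s^{-k}\int\psi^2\xi_\Pi^2\,dV$. Test (1.1) with $\psi^2z$, using (6.2), $|Sz|\le\xi_\Pi|z|$ and $\psi^2+s^2|\nabla\psi|^2\le C\varphi$. This gives $T\le C(a+s\varepsilon)$. By (2.2), $\varepsilon^2\le CT$. Hence
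$$T+\varepsilon^2\le C(a+s^2).$$
Now use (2.1) with $f=|z|^2$, for which $\nabla f\cdot Sx=2|z|^2-2z\cdot S^\perp x$. We get
$$\dot a\ge-2\sqrt{aw}-\sqrt{as\varepsilon}-Cs\varepsilon\ge-\tfrac12a-Cw.$$
By (6.2), $a(r/2)\le Ch(0,r)^2$. Integrating, $a(s)\le C(r/s)^{1/2}h(0,r)^2$ for $s\le r/2$. Since $\tau(0,s/2)^2\le CT(s)$ and $W$ is monotone, (1) follows for radii at most $r/4$. For larger radii it is immediate.

(2) By (6.1), $\mathbf H\cdot x=\mathbf H\cdot S^\perp x$. So (2.1) with $f=1$ and Young's inequality give $\dot\Theta\ge\frac12w-Cs\varepsilon-s^2$. Integrate, using $s+\varepsilon\le Ch$ and (1).

(3) Let $f=t(1-e^{-d/t})$. Near $0$ in $\mathcal M$ we have $f\le\min(d,t)\le2f$, $|\nabla f|\le1$ and $D^2f\le C\,\mathrm{Id}$. Let $\Phi=\frac{s^2}{2\ell+2}(1-|x|^2/s^2)_+^{\ell+1}$, so that $\nabla\Phi=-\varphi x$ and $\Phi\le s^2\varphi$. Then
$$\int\varphi\,\nabla f\cdot Sx\,dV=\int\Phi\operatorname{div}_S\nabla f\,dV-\delta V(\Phi\nabla f)\le Cs^2\sigma(\varphi).$$
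So the right side of (2.1) at radius $s$ is at most $tw+Cs\varepsilon$. Integrate from $0$ to $r$, noting that $f(0)=0$. ∎

The next lemma is a De Giorgi type iteration.

**Lemma 6.2.** *There are $\eta_0>0$, $q>1$ and $C$, depending only on $n$ and $k$, with the following property. Let $V$ be an integral varifold in $B_1$. Let $d\in C^2(B_1)$ satisfy $0\le d\le1$ and $|\nabla d|\le1$ on $\operatorname{spt}\mu$. Put*
$$F(t,s)=\frac1t\Big(\|\delta V\|(B_1)+\int|D^2d|\,d\mu\Big)+\int_{B_s}\min(d/t,1)\,d\mu.$$
*If $F(t_0,1)\le\eta_0$, then $\mu(B_{1/2}\cap\{d>t\})\le C(t_0/t)^q$ for all $t\ge t_0$.*

*Proof.* Let $\frac12\le s<s'\le1$, let $\chi$ be a cutoff between $B_s$ and $B_{s'}$, and let $f=1-e^{-d/t}$. On $\operatorname{spt}\mu$ we have $f\le\min(d/t,1)\le1/t$, $|\nabla f|\le1/t$, and
$$\operatorname{div}_S\nabla f\le-|S\nabla f|^2+C|D^2d|/t.$$
Testing with $\chi\nabla f-f\nabla\chi$ gives $\int\chi|S\nabla f|^2dV\le C(s'-s)^{-2}F(t,s')$. Apply (T4) to $4\chi f^2$, using $2f|S\nabla f|\le f+|S\nabla f|^2$. With $\kappa=1+1/k$, we get
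$$\mu(B_s\cap\{d>t\})\le C(s'-s)^{-2}F(t,s')^\kappa .$$

Fix $q\in(1,\kappa)$ and $L>2$ with $4(2/L)^\kappa\le L^{-q}$. Let $F_i=F(L^it_0,\frac12+2^{-i-1})$. Since $\min(d/(Lt),1)\le L^{-1}\min(d/t,1)+\mathbf 1_{\{d>t\}}$, we have
$$F_{i+1}\le F_i/L+C4^iF_i^\kappa.$$
For small $\eta_0$, induction gives $F_i\le\eta_0(2/L)^i$. Hence $\mu(B_{1/2}\cap\{d>L^it_0\})\le CL^{-qi}$. ∎

## 7. Proof of Theorem A

Suppose that $\sigma$ is not rectifiable. By Theorem B, (3.1) and (6.1), there is a good set $Z\subset\operatorname{spt}\sigma$ with $\sigma(Z)>0$ and
$$\liminf_{r\to0}\tau(y,r)=0\qquad\text{for all }y\in Z.\tag{7.1}$$

By (T4) and (2.2), $\mu(B_{r/2}(y))\le Cr^{-1}\mu(B_r(y))^{1+1/k}$ on $Z$. So if $\Theta(y,0)=0$, then $\mu(B_r(y))$ and $\sigma(B_r(y))$ vanish to infinite order in $r$. This happens only on a $\sigma$-null set.

Along radii as in (7.1), the rescalings of $V$ subconverge in the unit ball to a stationary integral varifold, since $\varepsilon\le C\tau$. By (6.2) and the constancy theorem, the limit is an integer multiple of a plane. Shrinking $Z$, we may thus assume that
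$$\Theta(y,0)=Q\int_{\mathbb R^k}\varphi_{0,1}\qquad\text{on }Z$$
for a fixed integer $Q\ge1$. Then (G1) gives $r=o(\varepsilon(y,r))$ uniformly on $Z$.

### Step 1. Choice of scales

For $y\in Z$ and small $r$, the quantity
$$\mathcal G(y,r)=\frac{(\sigma\llcorner Z)(\varphi_{y,r})^2}{\sigma(\varphi_{y,r})\,r^{k-1}\,h(y,8r)}$$
is bounded, by Lemma 2.1. Choose $y_j^*\in Z$ and $r_j\le1/j$ with
$$\mathcal G(y_j^*,r_j)\ge\tfrac12\sup\{\mathcal G(y,r):y\in Z,\ r\le1/j\}>0.$$
Put $h_j=h(y_j^*,8r_j)$. Then $r_j=o(h_j)$. Passing to a subsequence, either $h_j\to0$ or $\inf h_j>0$.

Rescale by $x\mapsto(x-y_j^*)/r_j$. Rotate so that $T_{y_j^*}$ becomes $\{x_n=0\}$ and a plane attaining $\tau(y_j^*,8r_j)$ becomes $\Pi=\mathbb R^k$. Denote the rescaled objects by $V_j,\mu_j,\sigma_j,\mathbf H_j,N_j,d_j,Z_j$.

For $y\in Z_j$, let $\Theta_j,\tau_j,W_j,\hat h_j$ at $(y,s)$ be the values of $\Theta,\ \tau/h_j,\ W/h_j^2,\ h/h_j$ at the corresponding original point and radius $r_js$. Let $\lambda_j$ and $\nu_j$ be the multiples of $\sigma_j\llcorner Z_j$ and $\sigma_j$ with $\lambda_j(\varphi_{0,1})=\nu_j(\varphi_{0,1})=1$. Our choice of scales gives
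$$\lambda_j(\varphi_{y,s})^2\le2\,\nu_j(\varphi_{y,s})\,s^{k-1}\,\hat h_j(y,8s)\qquad(y\in Z_j,\ s\le1).\tag{7.2}$$

### Step 2. The blow-up when $h_j\to0$

We use the notation of Section 4. In $B_6$, Lemma 2.1, (G1) and (6.2) give
$$\int(\xi^2+|z|^2)\,dV_j\le Ch_j^2,\qquad \sigma_j(B_6)\le Ch_j,\qquad \int|\mathbf H_j|^2d\mu_j\le Cr_jh_j=o(h_j^2).$$
By the constancy theorem and (G2), $\mu_j\rightharpoonup Q\mathcal H^k\llcorner\Pi$. By (6.1), $|\Pi\mathbf H_j|\le\xi|\mathbf H_j|$. On $\operatorname{spt}\sigma_j$ we have $|N_j-N_j(0)|+|z\cdot N_j|\le Cr_j$. So, in total variation on $B_6$,
$$\delta V_j=O(h_j),\quad \Pi\delta V_j=o(h_j^2),\quad z\cdot\delta V_j=o(h_j^2),\quad \mathbf e_a\cdot\delta V_j=o(h_j)\ \ (k<a<n).\tag{7.3}$$

*Removing large heights.* Fix $\delta>0$. Let $\chi$ be a cutoff equal to $1$ on $B_3\cap\{|z|>\delta\}$ and supported in $B_6\cap\{|z|>\delta/2\}$. Then $\mu_j(\operatorname{spt}\chi)=O(h_j^2)$. Testing with $\chi N_j(0)$ gives $\|\delta V_j\|(\chi)=O(h_j^2)$. By (T4),
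$$\mu_j(B_3\cap\{|z|>\delta\})=o(h_j^2).$$
By slicing [Al, 4.10], we can therefore choose $\delta_j\to0$ so that restriction to $\{|z|<\delta_j\}$ changes the mass and the first variation in $B_3$ by $o(h_j^2)$. Proposition 4.1 applies to these restrictions over the ball $B_2\subset\mathbb R^k$. All push-forwards below refer to them.

*The limit system.* Let $e^0,\mathsf P^0$ be limits as in Proposition 4.1. Along a subsequence define
$$\mathsf A^0=\lim h_j^{-2}\Pi_\#(|z|^2\mu_j),\qquad \mathsf B^0=\lim h_j^{-2}\Pi_\#(\Pi Sz\,\mu_j),\qquad Qg_a=\lim h_j^{-1}\Pi_\#(z_a\mu_j)$$
for $k<a<n$, and put $g=\sum_{k<a<n}g_a\mathbf e_a$.

Identity (4.1), with $\zeta=|z|^2$ and with $\zeta=z_a$, gives $\nabla\mathsf A^0=2\mathsf B^0$ and $h_j^{-1}\Pi_\#(\Pi S\mathbf e_a\,\mu_j)\rightharpoonup Q\nabla g_a$. Testing with $\phi(x)z$ and $\phi(x)\mathbf e_a$, and using (7.3), gives $\operatorname{div}\mathsf B^0=\operatorname{tr}\mathsf P^0$ and $\Delta g=0$. Set
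$$(\mathsf A,\mathsf B,\mathsf P,e)=(\mathsf A^0,\mathsf B^0,\mathsf P^0,e^0)-Q\big(|g|^2,\,Dg^Tg,\,Dg^TDg,\,\tfrac12|Dg|^2\big)\mathcal L^k .$$
These measures satisfy (5.1). For the positivity, note that for $c\in\mathbb R$ and $v\in\mathbb R^k$,
$$c^2\mathsf A+2c\,v\cdot\mathsf B+v\cdot\mathsf Pv=\lim\Pi_\#\big(|c(z/h_j-g)-S^\perp v/h_j-Dg\,v|^2\mu_j\big).$$

**Claim.** *Suppose that, along a subsequence, $Z_j\cap\overline B_1\ni y_j\to y$ and $s_j\to s\in(0,\frac12]$. Then $y\in\mathbb R^k$, $\mathcal E(y,\cdot)\ge\mathcal A(y,\cdot)$, and*
$$\limsup W_j(y_j,s_j)\le(\mathcal E-\mathcal A)(y,s)+Cs^2,\tag{7.4}$$
$$\liminf\tau_j(y_j,s_j)^2\ge\mathcal D(y,s),\qquad \limsup\tau_j(y_j,s_j/2)^2\le C\mathcal D(y,s)+Cs^2.\tag{7.5}$$

*Proof.* By (G2), $y$ lies in the support of $\lim\mu_j$, which is $\mathbb R^k$.

The tangent space of the boundary at $y_j$ is within $o(h_j)$ of $\{x_n=0\}$. So $\tau_j(y_j,s_j)$ is bounded, and optimal planes are within $O(h_j)$ of $\Pi$. Along a subsequence they are within $o(h_j)$ of the graph of $h_jL$, for a linear map $L:\Pi\to\Pi^\perp\cap\{x_n=0\}$. Conversely, every such graph is within $o(h_j)$ of an admissible plane. For such planes $\Pi_j$, expanding the square gives
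$$h_j^{-2}\Pi_\#(\xi_{\Pi_j}^2\mu_j)\rightharpoonup\operatorname{tr}\mathsf P+Q|Dg-L|^2\mathcal L^k .$$
This proves the first inequality in (7.5). The choice $L=Dg(y)$ proves the second.

Write $y_j=(x_j,z_j)$. Use Lemma 6.1(2), the relation $r_j=o(h_j)$, and Taylor expansion of $\varphi$ in $|z-z_j|^2$:
$$\begin{aligned}(1-o(1))W_j(y_j,s_j)&\le2h_j^{-2}\big(\Theta_j(y_j,s_j)-\Theta_j(y_j,0)\big)+o(1)\\&=2s_j^{-k}e_j(\varphi_{x_j,s_j})-s_j^{-k-2}\int\big(\psi_{x_j,s_j}(x)+o(1)\big)\frac{|z-z_j|^2}{h_j^2}\,d\mu_j+o(1).\end{aligned}$$
The integral is over the restricted varifold. Since $W_j\ge0$, the vectors $z_j/h_j$ are bounded. Let $\bar z$ be a subsequential limit. Its last coordinate vanishes, because that of $z_j$ is $O(r_j)$. Hence, for every $s$,
$$0\le\limsup W_j(y_j,s_j)\le(\mathcal E-\mathcal A)(y,s)+Qs^{-k}\int\big(\varphi_{y,s}|Dg|^2-s^{-2}\psi_{y,s}|g-\bar z|^2\big).\tag{7.6}$$

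By (5.2), $2s^2\mathcal D=s\partial_s(s^2\mathcal A)$, so $\liminf_{s\to0}s^2\mathcal D=0$. Multiplying (7.6) by $s^2$ and using $\mathcal E\le\mathcal D$, we find $\bar z=g(y)$.

The last term in (7.6) is then $O(s^2)$. Indeed, it vanishes for affine $g$, and the cross terms between the linear and quadratic Taylor terms are odd. This proves (7.4). Finally, $\mathcal E-\mathcal A$ is nondecreasing and at least $-Cs^2$, so it is nonnegative. ∎

### Step 3. A nonzero limit measure

The quantities $\hat h_j(y,\frac12)$ are uniformly bounded for $y\in Z_j\cap\overline B_1$. This follows from the Claim if $h_j\to0$, and is trivial otherwise. By Lemma 6.1(1),
$$\hat h_j(y,s)\le Cs^{-1/4}\qquad(y\in Z_j\cap\overline B_1,\ s\le\tfrac12).\tag{7.7}$$

Let $t$ be small and $y\in Z_j$ with $t\le1-|y|\le2t$. Then $\nu_j(\varphi_{y,t/2})\le Ct^{-\ell}$. By (7.2) and (7.7), $\lambda_j(B_{t/4}(y))\le Ct^{-\ell/2}$. So this shell contributes at most $Ct^{\ell/2-n}=Ct$ to $\lambda_j(\varphi_{0,1})=1$. Summing over dyadic $t$, we find $\rho<1$ with $\lambda_j(\overline B_\rho)\ge\frac12$ for all large $j$.

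Put $s_0=(1-\rho)/100$ and
$$Y_j=\{y\in Z_j\cap\overline B_\rho:\nu_j(\varphi_{y,s})\le K\lambda_j(\varphi_{y,s})\text{ for all }s\le s_0\}.$$
Each omitted point of $Z_j\cap\overline B_\rho$ is the centre of a ball $B$ of radius at most $s_0$ with $\nu_j(B)>K\lambda_j(B)$. By Besicovitch's theorem, $\lambda_j(Y_j)\ge\frac14$ for a large fixed $K$. By (7.2),
$$(\lambda_j+\nu_j)(\varphi_{y,s})\le Cs^{k-1}\hat h_j(y,8s)\qquad(y\in Y_j,\ s\le s_0).\tag{7.8}$$

Pass to a subsequence such that $Y_j\to Y$ in Hausdorff distance, $\lambda_j\llcorner Y_j\rightharpoonup\lambda$, and $\nu_j\rightharpoonup\nu$ in $B_1$. Then $\lambda$ is carried by $Y$ and
$$\lambda(Y)\ge\tfrac14.\tag{7.9}$$
We will show that $\lambda(Y)=0$.

### Step 4. Sets where $W$ is small compared with the tilt

Let $Y'\subset Y$ be compact with the following property.

**(P)** For each $\eta'>0$ there is $\bar s\in(0,s_0]$ such that $\limsup\,(W_j-\eta'\tau_j^2)(y_j,s_j)\le0$ whenever, along a subsequence, $Y_j\ni y_j\to y\in Y'$ and $0<s_j\le\bar s$.

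We show that $\lambda(Y')=0$. Let $Y_j'$ be the intersection of $Y_j$ with a neighbourhood of $Y'$ that shrinks to $Y'$, so slowly that $\liminf\lambda_j(Y_j')\ge\lambda(Y')$. With $\eta,C_0$ from Lemma 3.2, put $\vartheta=2^{-k-1}/C_0$ and $\eta'=\eta\vartheta^2/2$. By (P),
$$W_j\le\eta'\tau_j^2+o(1)\quad\text{uniformly on }Y_j'\times(0,\bar s].$$

Call $(D,R)$ a *piece of level $t$* if $D\subset Y_j'$, $\operatorname{diam}D\le R\le\bar s$, and $\tau_j(\cdot,R)\le t$ on $D$. Fix $t>0$ and let $j$ be large, depending on $t$. On every piece of level $t$ we then have $W_j(\cdot,R)\le\eta(\vartheta t)^2$. Covering $D$ by $C(n)$ balls of radius $R/16$ and using (7.8), we get
$$\lambda_j(D)\le CtR^{k-1}.$$

Apply Lemma 3.2, rescaled, with threshold $\vartheta t$ and radii $r_y=\sup\{r\le R:\tau_j(y,r)\le\vartheta t\}$. These radii are positive by (7.1), and $\tau_j(y,r_y)\le\vartheta t$ by left continuity. We obtain sets $D_i=D\cap B_{r_{y_i}/4}(y_i)$ covering $D$, and radii $R_i=r_{y_i}/2$ with $\sum R_i^{k-1}\le C_0R^{k-1}$.

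For $y\in D_i$ we have $B_{R_i}(y)\subset B_{r_{y_i}}(y_i)$, and the boundary tangent spaces at $y$ and $y_i$ differ by $o(h_j)$. So $(D_i,R_i)$ is a piece of level $t'=2^k\vartheta t$, and
$$\sum_it'R_i^{k-1}\le\tfrac12\,tR^{k-1}.$$

By (7.7), $Y_j'$ is covered by a bounded number of pieces with $R=\bar s$ and a fixed level. Iterating $i$ times involves only finitely many levels, so it is possible for all large $j$. Therefore $\limsup_j\lambda_j(Y_j')\le C2^{-i}$ for every $i$, and $\lambda(Y')=0$.

If $\inf h_j>0$, then $W_j\to0$ uniformly by (G2). So $Y$ itself has property (P), contradicting (7.9). From now on $h_j\to0$. By the Claim, Section 5 applies to $Y$, and $Y=Y^+\cup Y^1\cup Y^0$.

### Step 5. The sets $Y^+$ and $Y^1$

By (7.4), (7.5) and (5.3), for $Y_j\ni y_j\to y$ and $s\le\frac18$,
$$\limsup\hat h_j(y_j,s)\le C\big(\mathcal A(y,4s)^{1/2}+s\big).\tag{7.10}$$
Together with (7.8), this verifies the hypothesis of Lemma 5.1(2). Hence $\lambda(Y^+)=0$.

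Let $Y'\subset Y^1$ be a compact set on which the convergence in Lemma 5.1(1) is uniform. Given $\eta'$, choose $\bar s$ so that the right side of (7.4) is at most $\eta'\mathcal D(y,s)$ on $Y'\times(0,\bar s]$. If $s_j\to s>0$, the inequality in (P) follows from (7.4) and (7.5). If $s_j\to0$, then $W_j(y_j,s_j)\to0$, because $W_j$ is monotone in the radius and the right side of (7.4) tends to zero with $s$. So (P) holds. By Step 4 and Egorov's theorem, $\lambda(Y^1)=0$.

### Step 6. The set $Y^0$

For $y\in Y^0$ and small $s$, (7.2), (7.8) and (7.10) give
$$\lambda(\varphi_{y,s})\le Cs^k,\qquad \lambda(\varphi_{y,s})^2\le Cs^k\,\nu(\varphi_{y,s}).$$
The first bound shows that $\lambda\llcorner Y^0\ll\mathcal L^k$. By the second, $\lambda(Y^0)=0$ will follow once we prove
$$\nu(B_s(y))=o(s^k)\quad\text{at every Lebesgue density point $y$ of $Y\subset\mathbb R^k$.}\tag{7.11}$$

For this we blow up the distance to the boundary with its own normalization. Put $\varepsilon_j=\sigma_j(\varphi_{0,1})$ and $u_j=d_j/\varepsilon_j$. By (G1), on compact subsets of $B_1$,
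$$\int(|\mathbf H_j|+|D^2d_j|)\,d\mu_j=o(\varepsilon_j),\qquad \sigma_j=\varepsilon_j\nu_j=O(\varepsilon_j).\tag{7.12}$$
By Lemma 6.1(3), (7.7) and (7.8), for $y\in Y_j$ and $s\le s_0$,
$$s^{-k}\int\varphi_{y,s}\min(u_j,t)\,d\mu_j\le o(1)\,t+Cs^{3/4}.\tag{7.13}$$
By (7.12) and (7.13), Lemma 6.2 applies after rescaling to $d_j$ on $B_{s_0/2}(y)$, with $t_0$ a large fixed multiple of $\varepsilon_j$. So the $u_j$ are uniformly integrable with respect to $\mu_j$ on a fixed neighbourhood of $Y$. There, along a subsequence, $u_j\mu_j\rightharpoonup U\,\mathcal H^k\llcorner\mathbb R^k$ with $0\le U\in L^1$.

Test the first variation with $\varepsilon_j^{-1}(d_j\nabla\phi-\phi\nabla d_j)$, where $\phi\in C_c^2$ is supported in this neighbourhood. By (7.12),
$$\int u_j\operatorname{div}_S\nabla\phi\,dV_j=\int\phi\,d\nu_j+o(1).$$
Since $S\to\Pi$ in measure, it follows that near $Y$ the measure $\nu$ is carried by $\mathbb R^k$ and $\Delta U=\nu$. Thus $U$ is nonnegative and subharmonic, hence locally bounded. By (7.13), its averages over $B_s(y)$ are $O(s^{3/4})$ for $y\in Y$. So $U=0$ on $Y$.

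At a density point $y$ of $Y$, the mean value inequality gives
$$\sup_{B_s(y)}U\le Cs^{-k}\,\mathcal L^k(B_{2s}(y)\setminus Y)\,\sup_{B_{2s}(y)}U=o(1)\sup_{B_{2s}(y)}U .$$
So $U$ vanishes to infinite order at $y$. Since $\nu(B_s(y))\le Cs^{k-2}\sup_{B_{2s}(y)}U$, this proves (7.11).

We have shown that $\lambda(Y^+)=\lambda(Y^1)=\lambda(Y^0)=0$. This contradicts (7.9) and proves Theorem A. ∎

## References

[Al] W. K. Allard, *On the first variation of a varifold*, Ann. of Math. 95 (1972), 417–491.

[AT] J. Azzam and X. Tolsa, *Characterization of n-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015); arXiv:1501.01572.

[DDG] G. De Philippis, A. De Rosa and F. Ghiraldin, *Rectifiability of varifolds with locally bounded first variation with respect to anisotropic surface energies*, Comm. Pure Appl. Math. 71 (2018); arXiv:1609.01908.

[DEGL] L. De Masi, N. Edelen, C. Gasparetto and C. Li, *Regularity of minimal surfaces with capillary boundary conditions*, arXiv:2405.20796.

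[DM] L. De Masi, *Rectifiability of the free boundary for varifolds*, Indiana Univ. Math. J. 70 (2021); arXiv:2010.08723.

[La] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[Me] U. Menne, *Second order rectifiability of integral varifolds of locally bounded first variation*, J. Geom. Anal. 23 (2013); arXiv:0808.3665.

[Mi] M. Miśkiewicz, *Discrete Reifenberg-type theorem*, Ann. Acad. Sci. Fenn. Math. 43 (2018); arXiv:1612.02461.

[NV] A. Naber and D. Valtorta, *Rectifiable-Reifenberg and the regularity of stationary and minimizing harmonic maps*, Ann. of Math. 185 (2017), 131–227.

[Si] L. Simon, *Lectures on Geometric Measure Theory*, Australian National University, 1983.

[WZ] G. Wang and X. Zhang, *Varifolds with capillary boundary*, arXiv:2503.19052.

[ZZ] T. Zhang and Z. Zhu, *Free-boundary minimal varifolds I: zero boundary mass*, arXiv:2611.30322.
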